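\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Band-Contact Points and the Temperature Dependence of\\
Spin Relaxation in Aluminum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contribution of the 24 band-contact points of aluminum to the spin
relaxation rate $1/T_1$ is obtained in closed form. It changes both
limiting laws of the Elliott-Yafet theory. At high temperatures $1/T_1$
acquires a negative $T\ln T$ term, which is estimated to lengthen the
predicted room-temperature $T_1$ from 81 ps to 104 ps or more. At low
temperatures the spin-flip Eliashberg function varies as
$\Omega^2\ln\Omega$, so that $1/T_1\propto T^3\ln T$. Yafet's $T^5$ law
returns only below about 0.1 K, and its coefficient is then independent
of the strength of the spin-orbit interaction.
\end{abstract}

\maketitle

Aluminum is a standard channel material for metallic spin devices
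\cite{zutic,watts}. How far a spin signal travels in it depends on the
spin relaxation time $T_1$, which in a pure sample at room temperature
is limited by phonons. The theoretical benchmark for this time is the
pseudopotential calculation of Fabian and Das Sarma \cite{fd99}. They
obtained a spin-flip coupling constant $\lambda_S=2.5\times10^{-5}$ and
predicted $T_1T\approx24$ ns\,K above 200 K. Between 2 and 10 K they
found $T_1\propto T^{-4.35}$. They expected Yafet's law
$T_1\propto T^{-5}$ to take over at lower temperatures, which their
grid could not resolve.

The underlying mechanism is that of Elliott \cite{elliott} and Yafet
\cite{yafet}: spin-orbit coupling gives each Bloch state a weight $b^2$
of the opposite spin, so ordinary scattering can flip spins. In aluminum
$b^2$ is largest at the points where a line of accidental degeneracy
meets the Fermi surface. Silsbee and Beuneu \cite{silsbee} recognized
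the importance of these contact points. Fabian and Das Sarma \cite{fd98}
showed that they add a logarithmic term to $\langle b^2\rangle$, amounting
to about half of the total.

Later work has gone in two directions. First-principles methods now
evaluate spin-flip rates \cite{restrepo,park20}, density-matrix kinetic
equations \cite{xu}, and ladder vertex corrections \cite{park22}, with
applications mainly to semiconductors and in the weak-scattering regime.
Separately, Simon and co-workers \cite{simon,boross} showed that the
Elliott-Yafet rate fails when the level width reaches the distance to a
neighboring band. Their formulas are of second order in the spin-orbit
coupling and use model bands, a single scalar width, and no vertex
corrections. A contact point requires more. The band separation there
falls to the spin-orbit gap itself, and the electron states vary on a
momentum scale shorter than a thermal phonon wave vector.

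This Letter solves the contact-point problem analytically. We first
derive the correction to the golden-rule rate for any ratio of level
width to gap, Eq.~(\ref{main}), and show that vertex corrections leave
it unchanged. It contains no cutoff or fitted constant, so it can be
combined with a golden-rule calculation such as that of
Ref.~\cite{fd99}. We then derive the low-frequency spin-flip Eliashberg
function, Eqs.~(\ref{alphalow}) and (\ref{I}), and from it the law
(\ref{T3}). The derivations apply to any cubic metal with inversion
symmetry and isolated contact points, in the normal state and zero
magnetic field. As in Ref.~\cite{fd99}, electron-electron interactions
are neglected.

We begin with the status of Yafet's formula. A weak polarization of the
Kramers doublet at ${\bf k}$ is described by the density matrix
$-f'(\epsilon_{\bf k})\Phi_{\bf k}$, where $f$ is the Fermi function and
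$\Phi_{\bf k}$ is Hermitian. Band indices are included in ${\bf k}$.
Let ${\cal M}$ be the $2\times2$ matrix of ${\bf u}\cdot\nabla V$
between the doublets ${\bf k}$ and ${\bf k}'$, where $V$ is the crystal
potential and ${\bf u}$ is the polarization of a phonon with wave vector
${\bf q}={\bf k}'-{\bf k}$ in branch $j$. The golden-rule collision term
\cite{xu} is a sum of expressions
${\cal M}\Phi_{{\bf k}'}{\cal M}^\dagger
-\frac12\{{\cal MM}^\dagger,\Phi_{\bf k}\}$,
with weights that are symmetric by detailed balance. It is therefore
self-adjoint, and its quadratic form is a weighted sum of
\begin{equation}
g=\tfrac18\|\Phi_{\bf k}{\cal M}-{\cal M}\Phi_{{\bf k}'}\|^2,
\label{g}
\end{equation}
where $\|X\|^2={\rm Tr}\,XX^\dagger$. For an energy-independent $\Phi$
with $\langle{\rm Tr}\,\Phi^2\rangle=2$, the Rayleigh quotient is
\begin{align}
\frac1{T_1[\Phi]}&=8\pi T\int_0^\infty d\Omega\,
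\alpha_S^2F(\Omega)\frac{\partial N}{\partial T},\label{rate}\\
\alpha_S^2F(\Omega)&=\frac{g_S}{2M\Omega}\sum_j
\langle\langle g\,\delta(\omega_{{\bf q}j}-\Omega)\rangle\rangle .
\label{alpha}
\end{align}
The brackets are Fermi-surface averages, $N(\Omega)$ is the Bose
function, $M$ is the ion mass, and $g_S$ is the density of states per
spin and atom.

Yafet's rate $1/T_1^Y$, the quantity computed in Ref.~\cite{fd99},
corresponds to the trial function
$\Phi^Y=|{\uparrow}\rangle\langle{\uparrow}|
-|{\downarrow}\rangle\langle{\downarrow}|$,
where the two states diagonalize $\sigma_z$ within the doublet. In that
case $g=|{\cal M}_{\uparrow\downarrow}|^2$. The rate $1/T_1^B$ given by
the full kinetic equation is its lowest nonzero eigenvalue. By the
variational principle \cite{ziman},
\begin{equation}
1/T_1^B\le 1/T_1^Y. \label{var}
\end{equation}

We next describe a contact point. With inversion and time-reversal
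symmetry, the spin-independent Hamiltonian of the two touching bands can
be chosen real \cite{herring}, and the orbital part of the spin-orbit
interaction is then imaginary. To leading order,
\begin{equation}
H_\pm=x_0+x_1\tau_1+x_2\tau_2\pm\Delta\tau_3 . \label{H}
\end{equation}
Here $\tau_1={\rm diag}(1,-1)$ and $\tau_2$ are the real Pauli matrices
in band space, and $\tau_3=-i\tau_1\tau_2$. The sign is the spin
projection on a fixed axis, which makes an angle $\vartheta$ with $z$.
The $x_\mu$ are linear in the distance from the contact point, with
Jacobian $J=|\partial x/\partial{\bf k}|$. Equation (\ref{H}) holds up
to an energy $E_c\gg\Delta$.

The Fermi surface is the hyperboloid
$|x_0|=E\equiv(x_1^2+x_2^2+\Delta^2)^{1/2}$. The $N_c$ equivalent points
enter a Fermi-surface average with the measure
$\kappa\,d^3x\,\delta(|x_0|-E)$, and cubic symmetry replaces
$\sin^2\vartheta$ by $2/3$ in the sum over them. With $v_0$ the cell
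volume, we define
\begin{equation}
\kappa=\frac{N_cv_0}{(2\pi)^3Jg_S},\qquad
\eta=\frac{8\pi}{3}\kappa\Delta^2 .\label{eta}
\end{equation}

The model is solvable because every $2\times2$ matrix $L$ satisfies
\begin{equation}
L\tau_3L^T=\tau_3\det L. \label{id}
\end{equation}
In particular, let $S$ be real, symmetric, and positive, with
$\det S=1$. The map $H_\pm\to SH_\pm S$ preserves $\Delta$ and
$x_0^2-x_1^2-x_2^2$. It is a Lorentz boost of $x$, a device known from
other Dirac problems \cite{lukose}, and it preserves $d^3x$.

For aluminum, $\Delta$ and $\eta$ follow from Ashcroft's four-plane-wave
model \cite{ashcroft}, with $V_1\equiv V_{111}=0.0179$ Ry,
$V_2\equiv V_{200}=0.0562$ Ry, and $E_F=0.856$ Ry. We measure wave
vectors in units of $2\pi/a$, with $a=4.04$~\AA, and energies in units
of $\hbar^2(2\pi/a)^2/2m=9.215$ eV. At a distance ${\bf p}$ from the
point $W$ the plane waves are ${\bf K}_{1,2}={\bf p}+(\pm1,\frac12,0)$
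and ${\bf K}_{3,4}={\bf p}+(0,-\frac12,\mp1)$. Take as a basis the
normalized combinations $|{\bf K}_1\rangle-|{\bf K}_2\rangle$,
$|{\bf K}_1\rangle+|{\bf K}_2\rangle$,
$|{\bf K}_4\rangle+|{\bf K}_3\rangle$, and
$|{\bf K}_4\rangle-|{\bf K}_3\rangle$. The Hamiltonian is
$\frac54+p^2$ plus
\begin{equation}
\begin{pmatrix}
p_y-V_2&2p_x&0&0\\
2p_x&p_y+V_2&2V_1&0\\
0&2V_1&V_2-p_y&2p_z\\
0&0&2p_z&-V_2-p_y
\end{pmatrix}.
\end{equation}
On the mirror plane $p_x=0$ the first state, which is odd, decouples.
It is degenerate with the even state
$\psi\propto(-V_1/V_2,\,1,\,p_z/p_y)$ of the remaining block along the
line $p_z^2=p_y(p_y-V_2+V_1^2/V_2)$. This line reaches $E_F$ at
$(p_y,p_z)=(0.0879,0.0342)$, where $\psi=(-0.285,0.893,0.348)$. Symmetry
gives $N_c=24$ such points.

The in-plane energy gradients of the odd and even states are
$(1.176,0.068)$ and $(-0.662,1.311)$, with determinant 1.587. The
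quantities $x_0$ and $x_1$ are the half sum and half difference of the
two energies, and $x_2=2\psi_1p_x$. Hence $J=0.452$, and the
free-electron value $g_S=1.77$ gives $\kappa=7.5$. With the spin-orbit
pseudopotential of Ref.~\cite{fd99} we obtain \cite{note1}
\begin{equation}
\Delta=4.24\ {\rm meV},\qquad \eta=1.33\times10^{-5}.\label{numbers}
\end{equation}
As a check, $b^2=\Delta^2\sin^2\vartheta/4E^2$ for $E\gg\Delta$. The
contact points thus add about $(\eta/4)\ln(V_1/\Delta)=1.3\times10^{-5}$
to $\langle b^2\rangle$, comparable to the roughly $1\times10^{-5}$
found numerically in Ref.~\cite{fd98}.

We now calculate the effect of level broadening. Assume that scattering
with large momentum transfer dominates, as it does at high temperatures
or in the presence of impurities, and keep all noncrossing diagrams
(Migdal's approximation). Near a contact point the self-energy
$\Sigma(\epsilon)$ is then, to leading order, a symmetric matrix in band
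space that is independent of ${\bf k}$ and of spin. Its real part and
$\epsilon$ merely shift the origin of $x$. Let
$\hat\gamma=-{\rm Im}\,\Sigma$ and $\gamma=(\det\hat\gamma)^{1/2}$. In
aluminum, mirror symmetry makes $\hat\gamma$ diagonal, so $\gamma$ is
the geometric mean of the half-widths of the two touching states.

Our first result is
\begin{equation}
\frac{\hbar}{T_1}=\frac{\hbar}{T_1^B}
-\eta\int d\epsilon\,(-f')\,\gamma(\epsilon)
\ln\!\left[1+\frac{\gamma(\epsilon)^2}{\Delta^2}\right].
\label{main}
\end{equation}
It holds for arbitrary $\gamma/\Delta$. The omitted terms are of
relative order $\max(\gamma,\Delta,k_BT)/E_c$, apart from logarithms.

To derive it we use the Kubo formula for the torque
${\cal T}=i[H,\sigma_z]$, as in Refs.~\cite{simon,boross}. At frequencies
between $1/T_1$ and the momentum relaxation rate it gives
\begin{equation}
\frac{\hbar}{T_1}=\frac{\pi}{2g_S}\int d\epsilon\,(-f')
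\sum_{\bf k}{\rm Tr}({\cal T}A{\cal T}A)+{\cal V}.\label{kubo}
\end{equation}
The sum is per atom, and $A$ is the spectral function including
spin-orbit coupling. The vertex terms ${\cal V}$ comprise the ladders and
the diagrams containing the phonon-modulated torque. If all scattering
strengths are multiplied by $t$, the term linear in $t$ as $t\to0$ is
$t\hbar/T_1^B$, since the ladder then reduces to the kinetic equation
\cite{holstein}. We need the difference between Eq.~(\ref{kubo}) and
this linear term.

Near a contact point ${\cal T}$ equals $2\Delta\sin\vartheta\,\tau_3$
times a spin matrix that exchanges $+$ and $-$. Hence
${\rm Tr}({\cal T}A{\cal T}A)
=8\Delta^2\sin^2\vartheta\,{\rm tr}(\tau_3A_+\tau_3A_-)$,
where ${\rm tr}$ is the trace in band space. With
$G_\pm=(i\hat\gamma-H_\pm)^{-1}$ we have
$\pi A_\pm=G_\pm\hat\gamma G_\pm^\dagger=G_\pm^\dagger\hat\gamma G_\pm$.
Because $G_-=G_+^T$, Eq.~(\ref{id}) gives
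$G_+\tau_3G_-=\tau_3/{\cal D}$, with ${\cal D}=\det(H_+-i\hat\gamma)$.
Therefore
\begin{equation}
{\rm tr}(\tau_3A_+\tau_3A_-)
=\frac{{\rm tr}(\tau_3\hat\gamma\tau_3\hat\gamma)}{\pi^2|{\cal D}|^2}
=\frac{2\gamma^2}{\pi^2|{\cal D}|^2}.
\end{equation}
The boost $S=(\hat\gamma/\gamma)^{-1/2}$ turns $\hat\gamma$ into the
scalar $\gamma$ and ${\cal D}$ into $(x_0-i\gamma)^2-E^2$. The $x_0$
integral is a convolution of two Lorentzians,
$\int dx_0|{\cal D}|^{-2}=\pi/[2\gamma(E^2+\gamma^2)]$. At fixed
$\epsilon$, the contact points thus contribute
\begin{equation}
\frac{2\eta\gamma^2}{\pi^2}\int\frac{d^3x}{|{\cal D}|^2}
=\eta\gamma\ln\frac{\Lambda^2}{\Delta^2+\gamma^2}\label{bubble}
\end{equation}
to the first term of Eq.~(\ref{kubo}). The constant $\Lambda\sim E_c$
depends on the cutoff and on $S$, but not on $t$. Subtracting the linear
term $\eta\gamma\ln(\Lambda^2/\Delta^2)$ eliminates $\Lambda$ and leaves
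the last term of Eq.~(\ref{main}). Beyond the cutoff the bands are
separated by at least about $E_c$, and the expansion in $\gamma/E_c$ is
regular.

It remains to show that ${\cal V}$ keeps its golden-rule value. In
${\cal V}$ the two propagators attached to a vertex $\Delta\tau_3$ do
not close on a second such vertex. They are integrated against a bounded
function that varies on the scale $E_c$ or more slowly. A pair of
retarded propagators, or a pair of advanced ones, has zero $x_0$
integral. For a mixed pair in the boosted frame, put
$h=x_1\tau_1+x_2\tau_2-\Delta\tau_3$, whose eigenvalues are $\pm E$.
Then
\begin{align}
\int dx_0\,G_+\tau_3G_-^\dagger
&=\tau_3\int\frac{dx_0}{(x_0-i\gamma-h)(x_0+i\gamma+h)}\nonumber\\
&=\pi\tau_3(\gamma-ih)^{-1}.
\end{align}
The operator norm of this expression is at most $\pi/E$, so its integral
over $x_1,x_2$ is $O(E_c)$. It differs from its $\gamma\to0$ limit by at
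most $\pi\gamma/[E(E^2+\gamma^2)^{1/2}]$, whose integral is only
$O[\gamma\ln(E_c/\gamma)]$.

For a pair of propagators inside a ladder, the $x_0$ integral gives the
golden-rule value $\pi/\gamma$ within a band and $\pi/(\gamma\pm iE)$
between the bands. After integration over $x_1,x_2$ the interband part is
smaller by $O(\gamma/E_c)$. Summing the ladder does not amplify these
errors, because the nonconserved modes relax at rates of order
$\gamma/\hbar$ and the frequency window excludes the slow spin mode. This
establishes Eq.~(\ref{main}).

At high temperatures $\hbar/T_1^Y=4\pi\lambda_Sk_BT$ and
$\gamma=\pi\lambda_ck_BT$, where $\lambda_c$ is the ordinary
electron-phonon coupling constant at the contact point.
Equations (\ref{var}) and (\ref{main}) then give
\begin{equation}
\frac{\hbar}{4\pi k_BT\,T_1}\le\lambda_S-\frac{\eta\lambda_c}{4}
\ln\!\left[1+\left(\frac{\pi\lambda_ck_BT}{\Delta}\right)^{2}\right].
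\label{highT}
\end{equation}
Equality holds if $\lambda_S$ is replaced by the constant obtained from
the full kinetic equation. Thus $T_1T$ does not level off at high
temperatures. Taking $\lambda_S$ from Ref.~\cite{fd99} and approximating
$\lambda_c$ by the Fermi-surface average 0.4 found there, we obtain
\begin{equation}
T_1T\gtrsim\frac{24.3\ {\rm ns\,K}}
{1-0.053\ln[1+(T/39\,{\rm K})^2]} .\label{Al}
\end{equation}

At 300 K the half-width is $\gamma=32$ meV, almost eight times $\Delta$.
Equation (\ref{Al}) gives 104 ps in place of 81 ps, and the slope
$d(1/T_1)/dT$ falls by about a third. At 400 K it gives 81 ps in place
of 61 ps. Below 100 K, where Ref.~\cite{fd99} was compared with
experiment, the correction is about 10\% or less.

The last term of Eq.~(\ref{main}) is not additive in the widths, so
impurities cannot be treated as a constant background. Suppose that their
width matrix equals that of the phonons at 300 K. This term alone then
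lowers the apparent phonon rate by a further 15\% of the value in
Ref.~\cite{fd99}.

We turn to the Eliashberg function at low frequencies. At low
temperatures impurities scatter much more often than phonons do. They
fix the eigenmode $\Phi$, and first-order perturbation theory makes
Eq.~(\ref{rate}), evaluated with that $\Phi$, the phonon part of the
rate. We take weak nonmagnetic impurities with
$\gamma\ll\Delta,\hbar vq$, where $v$ is a typical band velocity, so that
the golden rule applies.

Impurities connect a state near a contact point mostly to distant
states, where $\Phi_{{\bf k}'}=\sigma_z$ to leading order. Let $P$ project
on the doublet at ${\bf k}$, and write $P\hat\gamma P=\gamma_{\bf k}P$.
The terms of the quadratic form that involve $\Phi_{\bf k}$ sum to a
constant times
${\rm Tr}[(\Phi_{\bf k}-P\sigma_z)\hat\gamma
(\Phi_{\bf k}-P\sigma_z)^\dagger]$. The minimum is at
\begin{equation}
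\Phi_{\bf k}=P\hat\gamma\sigma_zP/\gamma_{\bf k}.\label{Phi}
\end{equation}

In the frame moving with the lattice, a long-wavelength phonon acts as a
strain. The rest of the perturbation is a commutator with $H$ and has no
matrix elements between states of equal energy; this is Yafet's
cancellation \cite{yafet}. Strain preserves inversion and time reversal,
so ${\cal M}=iq\,PDP'$ with a real symmetric deformation potential
$D=d_0+d_1\tau_1+d_2\tau_2$ that depends on $j$ and $\hat{\bf q}$. Primes
refer to ${\bf k}'$.

The boost $S$ again removes the matrix structure of $\hat\gamma$. If
$\tilde w_\pm$ are the normalized null vectors of $SH_\pm S$, the Bloch
vectors are $S\tilde w_\pm/|S\tilde w_\pm|$. The two norms are equal,
because $\tilde w_-$ is the complex conjugate of $\tilde w_+$. They
cancel between $g$ and the Fermi-surface measure, because
$\delta(H_\pm)=S\,\delta(SH_\pm S)\,S$. We may therefore use the boosted
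$x$, replace $D$ by $SDS$, and set $\Phi=P\sigma_zP$.

On the Fermi surface the projectors for the two spin projections are
\begin{equation}
P_\pm=\tfrac12\left[1-(x_1\tau_1+x_2\tau_2\pm\Delta\tau_3)/x_0\right].
\label{P}
\end{equation}
They obey $P_+P_-=P_+(1+\Delta\tau_3/x_0)=(1-\Delta\tau_3/x_0)P_-$. The
component of $\sigma_z$ along the spin axis of Eq.~(\ref{H}) drops out
of Eq.~(\ref{g}). The transverse component gives two blocks of equal
norm, one of which is $iq\sin\vartheta\,P_+(P_-D-DP'_+)P'_-$. Hence
$g=\frac14q^2\sin^2\vartheta\,\|B\|^2$, where
\begin{equation}
B=\Delta\,P_+\left(\frac{\tau_3D}{x_0}+\frac{D\tau_3}{x_0'}\right)P'_- .
\label{B}
\end{equation}
Let $c_j(\hat{\bf q})$ be the sound velocities and $\rho=M/v_0$.
Equation (\ref{alpha}) becomes
\begin{align}
\alpha_S^2F(\Omega)&=\frac{\kappa\,\Omega^3}{96\pi^3\rho}
\sum_j\int\frac{d^2\hat q}{c_j^5}\,I(Q),\label{alphalow}\\
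I(Q)&=\int d^3x\,\delta(|x_0|-E)\,\delta(|x_0'|-E')\,\|B\|^2,
\end{align}
where $Q=x'-x$ is linear in ${\bf q}$ and $q=\Omega/c_j$.

The integral $I$ has the form of a relativistic two-body phase-space
integral. Rotate $\tau_{1,2}$ so that $Q=(Q_0,Q_\perp,0)$, and define
\begin{equation}
s=Q_0^2-Q_\perp^2,\quad \beta^2=1-\frac{4\Delta^2}{s},\quad
z=\frac{|Q_0|}{\beta Q_\perp}.
\end{equation}
Both states lie on the Fermi surface when
\begin{equation}
x+x'=\beta\left(Q_\perp\xi,\;Q_0\xi,\;\pm\sqrt{s(1-\xi^2)}\right).
\end{equation}
Intraband transitions have $s<0$ and $|\xi|>1$. Interband transitions
have $s>4\Delta^2$ and $|\xi|<1$. For other values of $s$, $I=0$. In
both cases $4x_0x_0'=\beta^2Q_\perp^2(\xi^2-z^2)$, and the measure summed
over the two signs of $x_2$ is
$2|x_0x_0'|\,d\xi/\sqrt{s(1-\xi^2)}$.

The matrix $Q_0+Q_\perp\tau_1=H'_\pm-H_\pm$ has zero matrix element
between the two states. We can therefore replace $D$ by
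$d_L+d_T\tau_2$, with $d_L=d_0-d_1Q_0/Q_\perp$ and $d_T=d_2$. The bracket
in Eq.~(\ref{B}) becomes
$[d_L(x_0+x_0')\tau_3-id_TQ_0\tau_1]/x_0x_0'$. The cross term in
$\|B\|^2$ is odd in $x_2$ and drops out. From Eq.~(\ref{P}),
\begin{align}
4x_0x_0'\,{\rm tr}(P_+\tau_3P'_-\tau_3)&=-s,\\
4x_0x_0'\,{\rm tr}(P_+\tau_1P'_-\tau_1)
&=4\Delta^2+Q_0^2(\beta^2\xi^2-1).
\end{align}
Collecting the factors, we find
\begin{multline}
I=\frac{8\Delta^2}{\beta^2Q_\perp^2\sqrt{|s|}}
\Big\{|s|\,Y_2\,d_L^2\\
+z^2\left|\beta^2Q_0^2Y_2+(4\Delta^2-Q_0^2)Y_0\right|d_T^2\Big\},
\label{I}
\end{multline}
where $Y_n=\int d\xi\,\xi^n|1-\xi^2|^{-1/2}(\xi^2-z^2)^{-2}$ over the
allowed range. These integrals are elementary. They are
$Y_0=dy/d(z^2)$ and $Y_2=d(z^2y)/d(z^2)$, where
$y=\int d\xi\,|1-\xi^2|^{-1/2}(\xi^2-z^2)^{-1}$ equals
\begin{equation}
y=\begin{cases}
\dfrac{2\arcsin z}{z\sqrt{1-z^2}},& s<0\ \ (z<1),\\[2ex]
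-\dfrac{\pi}{z\sqrt{z^2-1}},& s>4\Delta^2\ \ (z>1).
\end{cases}\label{y}
\end{equation}

Equations (\ref{alphalow}) and (\ref{I}) are our second result, valid for
any ratio $\hbar vq/\Delta$. Band curvature, the spin-orbit part of $D$,
and corrections to Eq.~(\ref{Phi}) change $B$ by a relative amount
$O(E/E_c)$. The rest of the Fermi surface contributes Yafet's term, of
order $\Delta^2\Omega^4$. All of these are negligible when
$\Delta,\hbar vq\ll E_c$.

For $\hbar vq\gg\Delta$ the angular integral is dominated by directions
near the cone $s=0$. Let $R^2=s^2+4\Delta^2Q_\perp^2$, so that
$|z^2-1|=R^2/(|s|\beta^2Q_\perp^2)$. Near $z=1$, Eq.~(\ref{y}) gives
$Y_2\simeq\frac\pi2|z^2-1|^{-3/2}$ and
$Y_2-Y_0\simeq-\frac\pi2\,{\rm sgn}(s)\,|z^2-1|^{-1/2}$. For
$\Delta^2\ll|s|\ll Q_\perp^2$, therefore,
\begin{equation}
I\simeq4\pi\Delta^2Q_\perp\left[\frac{d_L^2+d_T^2}{R}
+\frac{4\Delta^2Q_\perp^2(d_T^2-d_L^2)}{R^3}\right].
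\end{equation}
Only the first term produces a logarithm,
$\int ds/R=2\ln(Q_\perp/\Delta)+O(1)$. The strip $|s|\lesssim\Delta^2$,
in which $I=O(\Delta\|D\|^2)$, is negligible. It follows that
\begin{align}
\alpha_S^2F(\Omega)&=\tfrac12\eta\,C\,\Omega^2
\left[\ln(\Omega/\Omega_\Delta)+O(1)\right],\label{Omega2}\\
C&=\sum_j\int d^2\hat q\,
\frac{(d_L^2+d_T^2)\,q\,\delta(|Q_0|-Q_\perp)}{32\pi^3\rho\,c_j^4},
\end{align}
where $\hbar\Omega_\Delta=\Delta c/v$ and $c$ is a typical sound velocity.
The constant $C$ is independent of $q$ and $\Delta$, and it is strictly
positive for aluminum \cite{note2}. Inserting Eq.~(\ref{Omega2}) in
Eq.~(\ref{rate}) gives the phonon rate
\begin{equation}
\frac1{T_1}=24\pi\zeta(3)\,\eta\,C\left(\frac{k_BT}{\hbar}\right)^{3}
\left[\ln\frac{T}{T_\Delta}+O(1)\right].\label{T3}
\end{equation}

This law holds for $T_\Delta\ll T\ll T_\Delta E_c/\Delta$, where we set
$3k_BT_\Delta=\hbar\Omega_\Delta$. In aluminum
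$\hbar v\approx|\nabla x_0|=4.4$ eV\,\AA\ and $c$ is 3--6.5 km/s, so
$T_\Delta\sim0.1$ K. The degeneracy line has its energy minimum 0.15 eV
below $E_F$, and $V_1=0.24$ eV. Thus $E_c\sim0.2$ eV, and the window
closes near 5 K. Yafet's argument fails inside the window because it
expands the Bloch states in powers of $q$, which near a contact point
requires $\hbar vq\ll\Delta$.

Equation (\ref{T3}), with $S=1$, also holds for the rate $1/T_1^Y$
computed in Ref.~\cite{fd99}. Indeed,
$\Phi^Y=P\sigma_zP\,(1-\Delta^2\sin^2\vartheta/E^2)^{-1/2}$ differs from
$P\sigma_zP$ by at most $\Delta^2/E^2$ in operator norm. By
Eq.~(\ref{B}), $\|B\|\le\Delta\|D\|(1/E+1/E')$. The two versions of $g$
therefore differ by at most a constant times
$q^2\|D\|^2\Delta^3(E^{-3}+E'^{-3})$. The Fermi-surface average of
$\Delta^3/E^3$ is $3\eta/2$. The measure on each sheet is $dx_1dx_2$, so
the states within a distance $q$ of any given state have weight $O(q^2)$.
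The difference of the two rates is thus $O(\eta T^3)$, with no
logarithm. A finer grid would therefore not reveal the $T^5$ law in this
window. The exponent 4.35 was fitted across its upper edge, and we do
not derive that number.

For $\hbar vq\ll\Delta$ only intraband transitions remain. Then $z\to0$,
$Y_2\to2$, and $Y_0\to4/3$, so that
\begin{equation}
I=\frac{4\sqrt{|s|}}{Q_\perp^2}\left[|s|\,d_L^2+
\frac{Q_0^2}{Q_\perp^2}\left(Q_0^2+\tfrac23|s|\right)d_T^2\right].
\end{equation}
This is linear in $q$. Hence $\alpha_S^2F\propto\Omega^4$, and
$1/T_1\propto T^5$ for $T\ll T_\Delta$. The gap $\Delta$ has canceled.
The strongly mixed region has an area of order $\Delta^2$, while the
squared rotation of the states per collision is of order
$(\hbar vq/\Delta)^2$. This agrees with Serebrennikov's geometric
interpretation of the Elliott mechanism \cite{sereb}.

We add some remarks on accuracy. Equations (\ref{main}) and (\ref{I})
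are the leading terms of the stated expansions, whereas the numbers for
aluminum are estimates. They rely on four plane waves, on the
approximation $\lambda_c\approx0.4$, and on the value of $\lambda_S$ in
Ref.~\cite{fd99}, whose quoted uncertainty is 20\%. The overall
spin-orbit strength cancels from the coefficient 0.053 in
Eq.~(\ref{Al}). At 300 K, band curvature should change the logarithm,
which equals 4.1, by an amount of order $\gamma/E_c\sim0.2$. Broadening
of the zone-boundary hot spots should change their contribution by only
about $\gamma^2/2V_1^2\approx1\%$. We have not evaluated how far
$1/T_1^B$ lies below $1/T_1^Y$, and surface effects in thin films
\cite{watts} are not included. Equation (\ref{T3}) will be hard to test,
because the impurity background is large and aluminum superconducts below
1.2 K. The high-temperature prediction can be tested by measuring
$T_1T$ in thick, pure samples.

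In summary, we have solved the contact-point contribution to spin
relaxation without expanding in the spin-orbit gap. At high temperatures
it makes $T_1T$ grow with temperature and raises the predicted
room-temperature $T_1$ of aluminum by about a quarter or more. At low
temperatures it replaces the $T^5$ law by $T^3\ln T$, down to a scale
set by the gap.

\begin{thebibliography}{99}
\bibitem{zutic} I. \v{Z}uti\'{c}, J. Fabian, and S. Das Sarma,
Rev. Mod. Phys. {\bf 76}, 323 (2004).
\bibitem{watts} J. D. Watts {\it et al.},
Phys. Rev. Lett. {\bf 128}, 207201 (2022).
\bibitem{fd99} J. Fabian and S. Das Sarma,
Phys. Rev. Lett. {\bf 83}, 1211 (1999).
\bibitem{elliott} R. J. Elliott, Phys. Rev. {\bf 96}, 266 (1954).
\bibitem{yafet} Y. Yafet, in {\it Solid State Physics}, edited by
F. Seitz and D. Turnbull (Academic, New York, 1963), Vol.~14.
\bibitem{silsbee} R. H. Silsbee and F. Beuneu,
Phys. Rev. B {\bf 27}, 2682 (1983).
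\bibitem{fd98} J. Fabian and S. Das Sarma,
Phys. Rev. Lett. {\bf 81}, 5624 (1998); arXiv:cond-mat/9812206.
\bibitem{restrepo} O. D. Restrepo and W. Windl,
Phys. Rev. Lett. {\bf 109}, 166604 (2012).
\bibitem{park20} J. Park, J.-J. Zhou, and M. Bernardi,
Phys. Rev. B {\bf 101}, 045202 (2020).
\bibitem{xu} J. Xu {\it et al.}, Nat. Commun. {\bf 11}, 2780 (2020).
\bibitem{park22} J. Park, Y. Luo, J.-J. Zhou, and M. Bernardi,
Phys. Rev. B {\bf 106}, 174404 (2022).
\bibitem{simon} F. Simon {\it et al.},
Phys. Rev. Lett. {\bf 101}, 177003 (2008).
\bibitem{boross} P. Boross, B. D\'ora, A. Kiss, and F. Simon,
Sci. Rep. {\bf 3}, 3233 (2013).
\bibitem{ziman} J. M. Ziman, {\it Electrons and Phonons}
(Clarendon, Oxford, 1960).
\bibitem{herring} C. Herring, Phys. Rev. {\bf 52}, 365 (1937).
\bibitem{lukose} V. Lukose, R. Shankar, and G. Baskaran,
Phys. Rev. Lett. {\bf 98}, 116802 (2007).
\bibitem{ashcroft} N. W. Ashcroft, Philos. Mag. {\bf 8}, 2055 (1963).
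\bibitem{note1} The potential is $\alpha\,{\bf L}\cdot{\bf S}$ acting on
$p$ waves inside $r_c=2$ bohr, with $\alpha=2.4\times10^{-3}$ hartree.
Its plane-wave matrix elements are
$-iv_{so}({\bf K}\times{\bf K}')\cdot\boldsymbol\sigma$, with ${\bf K}$
in units of $2\pi/a$. We evaluate the slowly varying radial factor at
$W$, where $K^2=5/4$ and the wave number is $k=0.920$ bohr$^{-1}$:
$v_{so}=(4/5)(6\pi\alpha/v_0)\int_0^{r_c}j_1^2(kr)\,r^2dr=3.26$ meV.
Here $v_0=111.2$ bohr$^3$ and the integral is 0.368 bohr$^3$. The sums
of the ${\bf K}_i$ weighted by the plane-wave amplitudes are
$\sqrt2\,(1,0,0)$ for the odd state and $\sqrt2\,(0,-0.535,0.369)$ for the
even state. Their cross product gives $\Delta=1.30\,v_{so}$.
\bibitem{holstein} T. Holstein, Ann. Phys. (N.Y.) {\bf 29}, 410 (1964).
For the spin vertex see Ref.~\cite{park22}.
\bibitem{note2} The integrand of $C$ is nonnegative, so by continuity it
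suffices to find one direction on the cone where it is nonzero. The cone
meets the mirror plane in two distinct lines. For ${\bf q}$ in this
plane, one branch is polarized along $x$. It is odd under the mirror, so
$D=d_T\tau_2$, which the diagonal $S$ leaves unchanged. Straining the
four-plane-wave Hamiltonian gives $d_T=-2\hat{\bf q}\cdot{\bf m}$, with
in-plane components
${\bf m}=\psi_1(\frac12+p_y,\,p_z)+(V'/\sqrt3)(\psi_2,\,-\psi_3)$.
Here $V'$ is the slope of the form factor at the (111) vector. The two
vectors in ${\bf m}$ are not parallel, so ${\bf m}\ne0$ for every $V'$.
Thus $d_T$ cannot vanish on both lines.
\bibitem{sereb} Yu. A. Serebrennikov,
Phys. Rev. Lett. {\bf 93}, 266601 (2004).
\end{thebibliography}

\end{document}
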